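# A Wronskian proof of Jung's bound for nodal domains on the square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jung proved that a Dirichlet eigenfunction of the square with eigenvalue $\lambda_j$ and no interior singular point has at most $\frac2\pi j+O(\sqrt j)$ nodal domains. We give a one-page proof that uses only calculus. We write down a Wronskian whose critical points along the nodal set lie on a few straight lines, and take its maximum and minimum on each nodal curve. A short addendum lowers the constant from $2/\pi$ to $\sqrt2/\pi$.

## 1. Introduction

Let $D=(0,1)^2$, and let $\lambda_1<\lambda_2\le\cdots$ be its Dirichlet eigenvalues. These are the numbers $\pi^2(a^2+b^2)$, where $a,b$ are positive integers. A real eigenfunction with eigenvalue $\lambda=\lambda_j=\pi^2R^2$ is a nonzero function of the form

$$
\phi(x,y)=\sum_{a^2+b^2=R^2}c_{ab}\sin(\pi ax)\sin(\pi by),\qquad c_{ab}\in\mathbb R. \tag{1}
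$$

Put $Z=\{p\in D:\phi(p)=0\}$. The *nodal domains* are the connected components of $D\setminus Z$, and $N(\phi)$ is their number. A *singular point* is a point of $Z$ where $\nabla\phi=0$.

### Known results

Pleijel [7] proved that for planar domains
$$\limsup_{j\to\infty} N(\phi_j)/j\le (2/j_{0,1})^2=0.691\ldots,$$
where $j_{0,1}$ is the first positive zero of the Bessel function $J_0$. Bourgain [1] and Steinerberger [9] lowered this constant slightly. Polterovich [8] conjectured that the optimal constant is $2/\pi=0.636\ldots$.

Jung [3] proved the conjectured bound for eigenfunctions of the square without singular points. His estimate is $N(\phi)\le\frac12R^2+2R+1$, which gives $N(\phi)/j\le\frac2\pi+O(j^{-1/2})$. I know of no other proof of this theorem and no improvement of its constant.

### What is new

The main contribution is a simpler proof of Jung's theorem, in the following explicit form.

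**Theorem 1.** *If $\phi$ has no singular point in $D$, then*
$$
N(\phi)\le \tfrac12R(R+3)\le \frac2\pi\, j+7\sqrt j .
$$

Jung counts the intersections of the nodal set with a mesh of lines. To turn this count into a bound for $N(\phi)$, he needs:

1. a classification of the nodal curves into closed curves and arcs ending on $\partial D$, with an exact formula for $N(\phi)$ in terms of them;
2. the Jordan curve theorem, the fact that $\lambda$ is the first Dirichlet eigenvalue of each nodal domain, and domain monotonicity, to show that each closed curve meets the mesh;
3. transversality of the mesh, to obtain a second intersection;
4. the structure of the nodal set near $\partial D$, to count the arcs separately.

The proof below needs none of these. It treats all nodal curves at once, using the identity (2) and the fact that a continuous function on a compact set has a maximum and a minimum. It never asks whether a curve is closed, what it encloses, or how it approaches $\partial D$.

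The same identity also shows that Jung's constant is not sharp. This second result is proved in Section 3 and is not needed for Theorem 1.

**Theorem 2.** *If $\phi$ has no singular point in $D$, then*
$$
N(\phi)\le \frac{R^2}{2\sqrt2}+4R\le\frac{\sqrt2}{\pi}\,j+O(\sqrt j),\qquad \frac{\sqrt2}{\pi}=0.450\ldots
$$

### Credit

From Jung I keep the plan of finding two points of each curve on a family of lines, the zero count of Step 1, and the use of Weyl's law in Step 5. Both steps are proved here.

The Wronskian is modelled on the proof of Sturm's separation theorem. Identity (2) is a pointwise counterpart of an integral identity of Gichev [2]. He used the Jordan curve theorem and Green's formula to show that, on the sphere, a nonsingular closed nodal curve contains two zeros of every eigenfunction with the same eigenvalue. Counting the components of a set by the critical points of an auxiliary function is classical; see Milnor [4].

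The choice of auxiliary function matters. For a linear function on the torus, Bézout's theorem bounds the number of critical points by $2\lambda/\pi^2$ (Rudnick and Wigman [6]). For the Wronskian, a one-variable count gives $\lambda/\pi^2+O(\sqrt\lambda)$, which is the bound needed.

## 2. Proof of Theorem 1

By the implicit function theorem, $Z$ is a smooth one-dimensional submanifold of $D$. We call its connected components *nodal curves* and write $C$ for their number. A *line* will mean the intersection of $D$ with a horizontal or vertical line.

**Step 1. Zeros on lines.** By (1), the restriction of $\phi$ to a line is a linear combination of the functions $\sin(\pi nt)$ with $1\le n<R$. It therefore equals $\sin(\pi t)\,P(\cos\pi t)$ for a polynomial $P$ of degree at most $R-1$. Hence *a line not contained in $Z$ has at most $R-1$ points in $Z$.*

Only finitely many lines are contained in $Z$. Indeed, fix a point where $\phi\neq0$. Every line contained in $Z$ crosses one of the two lines through this point at one of their finitely many zeros.

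**Step 2. The Wronskian.** Integrate (1) term by term in $y$ to get
$$
\psi=-\sum \frac{c_{ab}}{\pi b}\sin(\pi ax)\cos(\pi by),\qquad \psi_y=\phi,\qquad \psi_{xx}+\lambda\psi=-\phi_y .
$$
For a parameter $\delta\in(0,\frac12)$, set
$$
g(x)=\sin\big(\pi R(x-\delta)\big),\qquad H=g\,\psi_x-g'\,\psi .
$$
Since $g''=-\lambda g$, we have $H_x=-g\phi_y$ and $H_y=g\phi_x-g'\phi$. Therefore
$$
\phi_xH_y-\phi_yH_x=g\,|\nabla\phi|^2\qquad\text{on } Z. \tag{2}
$$
The left side is the derivative of $H$ along the tangent vector $(-\phi_y,\phi_x)$ of $Z$. As $\nabla\phi\ne0$ on $Z$, *the function $g$ vanishes at every local extremum of $H|_Z$.*

**Step 3. Counting curves.** Let $Q=[\delta,1-\delta]^2$. The zeros of $g$ in $Q$ lie on at most $R+1$ lines $x=\delta+i/R$, $i=0,1,\dots$, the first of which contains the left side of $Q$. Let $M$ be the union of these lines and the three lines containing the other sides of $Q$. By Step 1, for all but finitely many $\delta$ none of these lines is contained in $Z$, and then
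$$
\#(Z\cap M)\le (R+4)(R-1).
$$

Take any $m$ distinct nodal curves, with $m$ finite. Choose such a $\delta$ so small that each of them meets the interior of $Q$. For each of these curves $\Gamma$, the set $\Gamma\cap Q$ is compact and infinite. So $H$ attains its maximum and its minimum over $\Gamma\cap Q$ at two distinct points (any two, if $H$ is constant there).

Each of these points lies on $\partial Q$ or, by Step 2, is a zero of $g$. In both cases it lies in $M$. The curves are disjoint, so $2m\le\#(Z\cap M)$. Thus
$$
2C\le (R+4)(R-1). \tag{3}
$$

**Step 4. From curves to domains.** By the implicit function theorem, each point of $Z$ borders exactly one positive and one negative nodal domain. This pair is locally constant along $Z$, hence constant along each nodal curve. So the domains and curves are the vertices and edges of a graph.

The graph is connected, since its components give a partition of $D$ into open sets. A connected graph with $C$ edges has at most $C+1$ vertices. By (3),
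$$
N(\phi)\le C+1\le\tfrac12R(R+3).
$$

**Step 5. From $R$ to $j$.** Fewer than $j$ pairs of positive integers satisfy $a^2+b^2<R^2$. The corresponding unit squares $(a-1,a]\times(b-1,b]$ cover the open quarter disc of radius $R-\sqrt2$. Comparing areas gives $R\le 2\sqrt{j/\pi}+\sqrt2$. Hence
$$
\tfrac12R(R+3)\le\frac2\pi j+\frac{3+2\sqrt2}{\sqrt\pi}\sqrt j+1+\frac3{\sqrt2}\le\frac2\pi j+7\sqrt j. \qquad\blacksquare
$$

## 3. Addendum: proof of Theorem 2

Let $g(x,y)$ now be any smooth real solution of $\Delta g+\lambda g=0$ on $\mathbb R^2$. The vector field
$$(\phi g_y-g\phi_y,\;\; g\phi_x-\phi g_x)$$
has curl $g\Delta\phi-\phi\Delta g=0$. It is therefore the gradient of a function $H$, and this $H$ again satisfies (2). Taking the maximum of $H$ on a compact nodal curve shows that *$g$ has a zero on every compact nodal curve.*

**Each compact curve is large.** A compact nodal curve $\Gamma$ is a smooth simple closed curve. Let the smallest axis-parallel rectangle containing it have centre $(x_0,y_0)$, width $w=w_\Gamma>0$ and height $h=h_\Gamma>0$. Put $\rho=(w^{-2}+h^{-2})^{1/2}$ and
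$$
g(x,y)=\cos\frac{\pi R(x-x_0)}{\rho w}\,\cos\frac{\pi R(y-y_0)}{\rho h}.
$$
Then $\Delta g+\lambda g=0$. If $R<\rho$, then $g$ is positive on the closed rectangle and hence on $\Gamma$, which is impossible. So
$$
R^2\ge \frac1{w^2}+\frac1{h^2}\ge\frac{2}{wh}\ge\frac{8}{(w+h)^2},
$$
that is,
$$
w_\Gamma+h_\Gamma\ge\frac{2\sqrt2}{R}. \tag{4}
$$

**Counting compact curves.** We use a standard averaging argument; compare [5, Lemma 4.15]. A vertical line through the interior of the rectangle of $\Gamma$ meets both arcs of $\Gamma$ that join a leftmost point to a rightmost point. So it meets $\Gamma$ at least twice.

By Step 1, all but finitely many vertical lines contain at most $R$ points of $Z$. Integrating over $x\in(0,1)$ gives $2\sum w_\Gamma\le R$, where the sum runs over the compact nodal curves. In the same way, $2\sum h_\Gamma\le R$. Thus $\sum(w_\Gamma+h_\Gamma)\le R$, and by (4) there are at most $R^2/(2\sqrt2)$ compact nodal curves.

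**Counting the other curves.** Since $C$ is finite, we can choose $Q$ as in Step 3 so that its interior meets every nodal curve. A noncompact nodal curve cannot be contained in $Q$, so it meets $\partial Q$. By Step 1 there are at most $4(R-1)$ such curves.

Step 4 now gives
$$
N(\phi)\le C+1\le \frac{R^2}{2\sqrt2}+4R .
$$
The estimate $R\le2\sqrt{j/\pi}+\sqrt2$ of Step 5 bounds the right side by $\frac{\sqrt2}{\pi}j+O(\sqrt j)$. $\blacksquare$

I do not claim that $\sqrt2/\pi$ is optimal. The hypothesis of Theorem 2 cannot be dropped: the eigenfunctions $\sin(\pi kx)\sin(\pi ky)$ have singular points for $k\ge2$, and for them $N(\phi)/j\to2/\pi$.
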